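\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\Num{\operatorname{Num}}
\def\gon{\operatorname{gon}}
\def\rk{\operatorname{rk}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Fix{\operatorname{Fix}}

\begin{document}

\title[The gonality sequence of curves on Enriques surfaces]{Linear series on curves on Enriques surfaces: \\ the gonality sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $|L|$ be a complete linear system without base components on an arbitrary Enriques surface, with $L^2\geq 3000$. We find all pairs $(r,d)$ for which a general curve in $|L|$ carries a $g^r_d$. This extends to every $r$ the formula of Knutsen and Lopez for the gonality. The answer for $r=2$ depends on the nodal curves of the surface, and an example in genus $10$ shows that some lower bound on $L^2$ is needed.
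\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective curve $C$, let $d_r(C)$ be the least $d$ such that $C$ has a $g^r_d$. These numbers form the \emph{gonality sequence} of $C$ \cite{lm}, and to know them is to know which of the varieties $W^r_d(C)$ are nonempty. When $C$ moves on a surface, one hopes to read the sequence off the divisors of the surface. For K3 surfaces this circle of questions goes back to \cite{la,gl}; see \cite{ha,sh} for recent work.

Let $S$ be an Enriques surface, let $|L|$ be a base-component free complete linear system with $L^2=2g-2>0$, and let $C\in|L|$ be general. Denote by $\phi(L)$ the least value of $E.L$ over the effective divisors $E\neq0$ with $E^2=0$. Knutsen and Lopez \cite[Thm.~1]{kl1} proved that
\[ d_1(C)=\min\Big\{2\phi(L),\ \mu(L),\ \Big\lfloor \frac{L^2}{4}\Big\rfloor+2\Big\}, \]
where $\mu(L)$ is the least value of $B.L-2$ over the effective $B\not\equiv L$ with $B^2=4$ and $\phi(B)=2$. They went on to compute the Clifford index \cite{kl2}. Rasmussen and Zhou \cite{rz} found $\dim W^1_d(C)$ for $d\leq g-\gon(C)$ when $S$ is unnodal and $\gon(C)=2\phi(L)<\mu(L)$. As far as we know, no formula for $d_r(C)$ with $r\geq2$ has been given. Here we determine the whole sequence when the genus is large.

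There are three natural ways of producing a $g^r_d$ on $C$. One can take $r$ times the series cut out by a genus one pencil. One can restrict a system $|D|$ with $D^2\geq 2r$ and subtract points. Finally, if $|B|$ maps $S$ nonbirationally to $\PP^{r+1}$, one can project the image of $C$ from a singular point. The last two constructions suggest the following.

\begin{defn}
For $r\geq1$ set
\[ \nu_r(L)=\min\{D.L-\tfrac12D^2+r \ :\ D>0,\ L-D>0,\ D^2\geq 2r,\ (L-D)^2\geq0\}. \]
For $r\leq3$ let $\mu_r(L)$ be the minimum of $B.L-2$ over the base-point free systems $|B|$ with $B^2=2r+2$ whose morphism $\varphi_B$ is not birational onto its image. We put $\mu_r(L)=\infty$ for $r\geq4$, and $\min\emptyset=\infty$.
\end{defn}

Our main result says that nothing else occurs, apart from one series that is present on all tetragonal curves of genus divisible by $4$.

\begin{bthm}\label{main}
Let $|L|$ be a base-component free complete linear system on an Enriques surface with $L^2=2g-2\geq3000$, and let $C\in|L|$ be general. Let $r\geq1$ and $d\leq g-1$. Then $C$ has a $g^r_d$ if and only if
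\[ d\geq\min\{2r\phi(L),\ \mu_r(L),\ \nu_r(L)\}, \]
or $\phi(L)=2$ and $(r,d)=(g/4,\,g-1)$.
\end{bthm}

By Riemann--Roch and Serre duality this settles the degrees $d\geq g$ as well. For $r\geq 4$ the answer depends only on the class of $L$ in the Enriques lattice, as it does for $r=1$. For $r=2$ it does not: nodal curves on $S$ can lower $d_2(C)$ (Example~1 in \S\ref{ex}). The minima are often easy to evaluate, as in the next statement.

\begin{bcor}\label{cor}
Let $|2E_1|,|2E_2|$ be genus one pencils with $E_1.E_2=1$, and let $C$ be general in $|n(E_1+E_2)|$, $n\geq39$. If $t:=\lceil2\sqrt r\,\rceil\leq n$, then
\[ d_r(C)=nt-\lfloor t^2/4\rfloor+r, \]
except that $d_3(C)=4n-2$.
\end{bcor}

In particular these curves violate the slope inequality $d_r/r\geq d_{r+1}/(r+1)$, studied in \cite{lm}, at every $r=k^2$ with $3\leq k<n/2$.

The hypothesis $L^2\geq 3000$ excludes finitely many classes $L$ up to isometry. We do not claim that the constant is optimal, and we leave these classes open. The hypothesis cannot be dropped, however, even if the Brill--Noether bound is added to the minimum as in the formula for $d_1$ (Example~2 in \S\ref{ex}).

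Section \ref{lattice} contains the lattice theory. In Section \ref{lifts} we study series that are cut out by a linear system on $S$. There the generality of $C$ is used by counting parameters for zero-dimensional schemes, an idea taken from \cite[\S4]{kl1}. The main tool for large $r$ is in Section \ref{filtration}. We form a Lazarsfeld--Mukai bundle from the sections of both $A$ and $A+K_S$, and we remove line subbundles from it and from the bundle of the residual series until little is left. Removing line subbundles is a technique of \cite{gl,kl2}; doing so on both sides is what makes the estimates sharp in every rank. The outcome is a decomposition of $L$, whose summands we regroup into two divisors in Section \ref{proof}. A regrouping of this kind is used on K3 surfaces in \cite{sh}.

\section{Divisor classes on Enriques surfaces}\label{lattice}

We write $K=K_S$, and $\pi:\widetilde S\to S$ is the K3 cover. Divisors are identified with their classes in $\Num S$ when only intersection numbers matter. Then $P\leq Q$ means that $Q-P$ is the class of an effective divisor, possibly zero. We put $x(P)=P^2/2$, so that $\chi(P)=x(P)+1$.

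\begin{defn}
Let $\cP$ be the set of nonzero effective classes with $x\geq0$. An {\bf isotropic class} is a primitive $E\in\cP$ with $x(E)=0$. For $P\in\cP$, let $\phi(P)$ be the least intersection number of $P$ with an isotropic class. We call $P\in\cP$ {\bf big} if $x(P)>0$ and {\bf thick} if $\phi(P)\geq2$. We set $w(P)=x(P)+1$ if $P$ is big, and $w(tE)=t$ if $E$ is isotropic.
\end{defn}

We use the following facts from \cite[Ch.~II--V]{cd}; see also \cite[\S2]{kl1}.
\begin{itemize}
\item One has $\phi(P)^2\leq2x(P)$. If $P$ is nef, then $\phi(P)$ is computed by a nef isotropic class.
\item A nef isotropic class is represented by two curves $E$ and $E'\sim E+K$, the \emph{half-fibres} of the pencil $|2E|$. They are reduced and connected, $\omega_E\cong\O_E$, and $H^0(K_{|E})=0$.
\item If $P$ is nef and big, then $|P|$ or $|P+K|$ contains a smooth irreducible curve, and $|P|$ is base-point free if and only if $P$ is thick.
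\item A nonzero base-component free system $|P|$ is either big or of the form $|2kE|$. If $\phi(P)=1$, it has two base points.
\item If $P\in\cP$ is nef, then $h^0(P)$ and $h^0(P+K)$ are at most $w(P)$. If $P$ is not big, their sum is $w(P)+1$.
\end{itemize}
Let $E$ be isotropic and let $P,Q$ be any classes with $p=P.E>0$ and $q=Q.E>0$. Since $(qP-pQ)^2\leq0$, we have
\begin{equation}\label{hodge}
P.Q\geq \frac qp\,x(P)+\frac pq\,x(Q).
\end{equation}

\begin{lemma}\label{cover}
Let $P\in\cP$, let $E$ be isotropic with $e=P.E>0$, and let $k\geq1$, $\alpha\geq0$ be integers. Then there is a $D\in\cP$ with
\[ D.E=k,\qquad \alpha\leq x(D)\leq\alpha+k-1,\qquad D.P\leq\frac ke\,x(P)+\frac ek\Big(x(D)+\frac12\Big). \]
\end{lemma}

\begin{proof}
We have $E^\perp/E\cong E_8(-1)$, and $E_8$ has covering radius $1$ \cite[Ch.~4]{cs}. Hence there is a class $D$ with $D.E=k$ and $(D-\frac keP)^2\geq-1$, which is the last inequality. Adding $E$ to $D$ preserves both properties and raises $x(D)$ by $k$.
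\end{proof}

\begin{lemma}\label{sum}
A big class $P$ is a sum of at least $\phi(P)$ isotropic classes, not all equal. If $\phi(P)=1$, then $P=x(P)E+E'$ with $E,E'$ isotropic and $E.E'=1$.
\end{lemma}

\begin{proof}
If $E$ computes $\phi(P)$, then $P-E\in\cP$. Repeating this, we write $P$ as a sum of $k$ isotropic classes, in the stated form if $\phi(P)=1$. We show by induction that $\phi(P)\leq k$ and $2x(P)\leq k^2+k-2$; this is trivial for classes that are not big. The statement for $P-E$ gives $\phi(P)^2\leq2x(P)\leq k^2-k-2+2\phi(P)$, and both inequalities follow.
\end{proof}

\begin{lemma}\label{merge}
Let $P_1,P_2$ be thick and let $P=P_1+P_2$. There are two distinct isotropic classes $F$ such that $P-F$ is thick and $x(P-F)\geq x(P_1)+x(P_2)$. If $x(P)>8$, the inequality is strict for one of them.
\end{lemma}

\begin{proof}
Let $E$ compute $e=\phi(P)\geq4$. By Lemma \ref{cover} there is an isotropic $E'$ with $E.E'=1$ and $E'.P\leq x(P)/e+e/2$. As $2\leq P_i.E\leq e-2$, inequality \eqref{hodge} gives $P_1.P_2\geq 2(x(P_1)+x(P_2))/(e-2)$, strictly if $e>4$. This is the last inequality in the chain
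\[ e\leq \frac{x(P)}e+\frac e2\leq\frac{2x(P)}e\leq P_1.P_2 . \]
So $F.P\leq P_1.P_2$ for $F=E,E'$, which is the required inequality. Equality for $F=E$ forces $e=4$ and $x(P)=8$.

We also get $x(P-F)\geq e(e-2)/2$ and $(P-F).E\geq3$. Suppose that $(P-F).F'\leq1$ with $F'$ isotropic; then $F'\neq E$. If $F=E'$, then \eqref{hodge} gives $(P-F).F'\geq e(e-2)/(2e-2)>1$. If $F=E$, then $E.F'\geq e-1$, and \eqref{hodge} gives $(P-F).F'\geq3$. Both are absurd, so $P-F$ is thick.
\end{proof}

Let $M$ be effective. Removing, one at a time, nodal curves that meet it negatively, we reach a nef divisor $M^+$. This does not change $h^0(M)$ or $h^0(M+K)$ and does not decrease $x$. Every nef class $N\leq M$ satisfies $N\leq M^+$. The next lemma lets us put the nodal curves back.

\begin{lemma}\label{absorb}
Let $N$ be nef and let $P_1,\dots,P_k\in\cP$ with $\sum P_i\leq N$. Then $N=\sum P_i'$, with $P_i'\in\cP$ such that none of $x,\phi,w$ decreases from $P_i$ to $P_i'$. If $k\geq2$, we may also require $\phi(N-P_1')\geq\phi(P_2+\dots+P_k)$.
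\end{lemma}

\begin{proof}
Let $R\neq0$ be an effective divisor of class $N-\sum P_i$. If $R^2\geq0$, add it to $P_1$. Otherwise $R.\sum P_i>0$, so some component $\Delta$ of $R$ has $\Delta.P_1>0$ or $\Delta.(P_2+\dots+P_k)>0$. In the first case move $\Delta$ to $P_1$. In the second move it to a $P_i$ with $i\geq2$ and $\Delta.P_i>0$. Then repeat.

It remains to see that $x,\phi,w$ do not decrease from $P\in\cP$ to $P+\Delta$ when $\Delta\in\cP$, or when $\Delta$ is nodal with $\Delta.P>0$. The first case is clear. In the second, $P+\Delta$ lies on the segment joining $P$ to its reflection in $\Delta$, and $\phi$ is concave and invariant under reflections. Moreover $x(P+\Delta)=x(P)+\Delta.P-1$, and this is at least $t-1$ if $P=tE$.
\end{proof}

We end with two special situations.

\begin{lemma}\label{two}
Let $D$ be nef with $\phi(D)=2$ and $x(D)\geq10$, and let $E$ be a half-fibre with $E.D=2$. Then $D-2E$ is nef and thick.
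\end{lemma}

\begin{proof}
As $x(D-2E)\geq6$, thickness follows from \eqref{hodge}. If $R$ is nodal and $t=R.E>0$, then \eqref{hodge} gives $D.R\geq5t-2/t\geq2t$.
\end{proof}

\begin{lemma}\label{average}
Let $D,L\in\cP$ with $(x(D),\phi(D))=(5,3)$, $(6,3)$ or $(8,4)$. Then there is a $D'\in\cP$ with $x(D')=x(D)-\phi(D)+1$ and $D'.L\leq\frac{11}{12}D.L$.
\end{lemma}

\begin{proof}
In each case $D$ is unique up to isometry. Indeed, in the last case $D$ is twice a class with invariants $(2,2)$ \cite[Lemma 2.11]{kl1}. A class with invariants $(2,2)$, $(5,3)$ or $(6,3)$ can be written as $pF+yE+v$, where $p$ is its $\phi$, the isotropic classes $E,F$ span a hyperbolic plane, and $v\in E_8(-1)$ is shortest in its class modulo $p$. From $y\geq p$ and $-v^2\leq p^2$ we get $y=p$ and $-v^2=4,8,6$ respectively, with $v$ primitive. The Weyl group of $E_8$ is transitive on the primitive vectors of each of these norms \cite[Ch.~4]{cs}.

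Hence there are isotropic classes $F_1,\dots,F_{10}$, with $F_i.F_k=1$ for $i\neq k$ and $\sum F_i=3\Delta$ (cf.\ \cite[Lemma 2.10]{kl1}), such that $D$ is, respectively,
\[ \Delta,\qquad F_1+F_2+F_3+F_4,\qquad 2(\Delta-F_{10}). \]
Let $D''$ be $F_1+F_2+F_3$, $\Delta+F_2-F_5$, $\Delta$ respectively. Then $x(D'')=3,4,5$ and $D''.D/D^2=\frac9{10},\frac{11}{12},\frac78$. In each case $D$ is orthogonal to nine of the ten independent roots $F_i-F_{i+1}$, $\Delta-F_8-F_9-F_{10}$. The reflections in these nine generate a finite group that preserves $\cP$ and fixes only the multiples of $D$. The average of the orbit of $D''$ is therefore $(D''.D/D^2)D$, and we take for $D'$ an element of the orbit of least degree on $L$.
\end{proof}

\section{Linear series cut out by the surface}\label{lifts}

From now until the end of Section \ref{proof}, $L$ is as in Theorem \ref{main} and $C\in|L|$ is smooth. We write
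\[ \gamma=x(L)=g-1\geq1500,\qquad \phi=\phi(L)\leq\sqrt{2\gamma}. \]
We begin with the existence part of the theorem.

\begin{lemma}\label{exist}
Every series listed in Theorem \ref{main} exists on $C$.
\end{lemma}

\begin{proof}
A genus one pencil gives a $g^r_{2r\phi}$. If $D$ computes $\nu_r(L)$, then $h^0(D_{|C})\geq x(D)+1$, and we subtract $x(D)-r$ points. If $4$ divides $g$, a general tetragonal curve has a $g^{g/4}_{g-1}$ \cite[Rmk.~4.5]{ln}, and by specialization so does $C$ when $\phi=2$.

Let $B$ compute $\mu_r(L)$. We may assume $\mu_r(L)<2r\phi$, so that $3B.L<L^2$. Then $|B|$ cuts out a $g^{r+1}_{B.L}$ on $C$, and it suffices to show that $\varphi_B$ does not embed $C$. Suppose that it does. If $r=1$, the genus formula gives $L^2=B.L(B.L-3)$. With $(B.L)^2\geq4L^2$ this forces $B.L\leq4$, which is absurd.

If $r=2,3$, then $\varphi_B$ has degree two. (A triple cover of a quadric would give $B\geq P_1+P_2$ with $h^0(P_i)\geq2$, whence $6=B^2\geq4\phi(B)=8$.) The covering involution $\iota$ is an automorphism of $S$. Its fixed scheme is reduced and lies in the ramification divisor of a general net in $|B|$, which has class $3B$. As $\varphi_B$ embeds $C$, the involution acts trivially on the scheme $C\cap\iota C$, so this scheme lies in $\Fix(\iota)$. The Hodge index theorem now gives $L^2\leq L.\iota^*L\leq3B.L$, a contradiction.
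\end{proof}

For a line bundle $A$ of degree $d$ on $C$ we always write
\[ \alpha=h^0(A)-1,\qquad \beta=h^1(A)-1,\qquad\text{so that}\quad d=\gamma+\alpha-\beta, \]
and we assume $\alpha,\beta\geq1$.

\begin{defn}
The pair $(\alpha,\beta)$ is {\bf induced} if $L=D+D'$ with $D,D'\in\cP$, $x(D)\geq\alpha$ and $x(D')\geq\beta$.

If $A$ is base-point free, a {\bf lift} of $A$ is a line bundle $D$ with a subspace $V\subseteq H^0(D)$ of dimension $\alpha+1$, such that $|V|$ has no fixed components and cuts out $|A|+Z$ on $C$, for some fixed divisor $Z\geq0$.
\end{defn}

The pair is induced exactly when $d\geq\nu_\alpha(L)$. By Lemma \ref{absorb} it suffices to have $D+D'\leq L$.

If $M$ is nef and big and $A\leq(L-M)_{|C}$, then $A$ has a lift with $D\leq L-M$. Indeed $H^0(L-M)\cong H^0((L-M)_{|C})$, and we can discard fixed components.

A lift $D$ is nef. If it is not big, then $Z=0$ and $d\geq2\alpha\phi$. If it is big, we put
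\[ p=\phi(D),\qquad j=x(D)-\alpha\geq0,\qquad f=\beta-x(L-D). \]
Thus $V$ has codimension $j$ in $H^0(D)$, and $\deg Z=D.L-d=j+f$.

\begin{lemma}\label{clifford}
A big lift satisfies $f\leq j+2$. If $p=1$ and $C$ misses the base points of $|D|$, then $f\leq j$.
\end{lemma}

\begin{proof}
We must show that $\deg Z\leq D^2-2\alpha+2$, respectively $\deg Z\leq D^2-2\alpha$. Suppose that $|V|$ maps $S$ onto a surface. Then two general members meet in at least $2\alpha-2$ points off the base locus. This is clear if the map is not birational. If it is, it holds because a nondegenerate surface of smaller degree in $\PP^\alpha$ is ruled \cite[Lemme 1.4]{be}. Since $Z$ and the base points of $|D|$ lie in the base scheme, both claims follow.

Otherwise $|V|$ is composed with a pencil in some $|P|$, where $D\sim kP$, $k\geq\alpha$ and $P^2\geq2$. Then $\deg Z\leq kP^2\leq D^2-2k+2$. If $p=1$, then $k=\alpha=1$, and $\deg Z\leq D^2-2$ when $C$ misses the base points.
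\end{proof}

We need Reider's method in the form given by Beltrametti and Sommese \cite[Thm.~2.1]{bs}. Let $H$ be nef on $S$. Let $Z_0$ be a scheme of length $e<H^2/4$ that imposes dependent conditions on $|H|$, while no proper subscheme does. Then $Z_0$ lies on an effective divisor $\Gamma$ with
\begin{equation}\label{reider}
H.\Gamma-e\leq\Gamma^2<\tfrac12H.\Gamma<e .
\end{equation}

\begin{prop}\label{secant}
Let $\phi\geq3$ and let $C$ be very general. Suppose that $A$ has a big lift $D\leq L-M$, with $M$ nef and big, and that $(\alpha,\beta)$ is not induced. Let $E$ be a half-fibre with $E.D=p$, and put $q=E.(L-D)\geq1$. Then:
\begin{itemize}
\item[(a)] $f>\lfloor j/p\rfloor q$ and $p\geq2$.
\item[(b)] If $j<p$, then $j=p-1$ and $(x(D),p)$ is one of $(2,2)$, $(3,2)$, $(4,2)$, $(5,3)$, $(6,3)$, $(8,4)$. In particular $\alpha\leq5$.
\item[(c)] If $p=2$ and $j=1$, then $d\geq\mu_\alpha(L)$.
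\item[(d)] If $p=2$, $j\leq3$ and $x(D)\geq10$, then $f=1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $u=\lfloor j/p\rfloor$. If $f\leq uq$, then $D-uE$ and $L-D+uE$ show that $(\alpha,\beta)$ is induced. As $|L|$ is base-point free, $C$ misses any given countable set of points. So $p=1$ is excluded by Lemma \ref{clifford}.

For the other parts we first prove:

\smallskip
$(*)$ \emph{Every subscheme of $Z$ of length at most $\max\{p,4\}$ imposes independent conditions on $|L|$.}
\smallskip

Take a minimal counterexample, of length $e$, and let $\Gamma$ be as in \eqref{reider} with $H=L$. Neither $C$ nor a general member of $|V|$ shares a component with $\Gamma$, so $e\leq L.\Gamma$ and $e\leq D.\Gamma$. The first inequality gives $\Gamma^2\geq0$. Note that $\phi\geq p+\phi(M)>p$. If $\Gamma$ were big, we would have $L.\Gamma\geq\max\{2\phi,2\sqrt\gamma\}>2e$. Hence $\Gamma^2=0$ and $\phi\leq L.\Gamma=e$, so $e\leq4$. By \eqref{hodge}, $\Gamma$ is then proportional to the half-fibre computing $\phi$. Therefore $D.\Gamma<L.\Gamma=e$, a contradiction. This proves $(*)$.

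Consider a family of dimension less than $e$ of schemes of length $e$. The curves in $|L|$ containing a member that imposes independent conditions on $|L|$ are not dense. So, by $(*)$, we may assume that $Z$ contains no member of countably many such families with $e\leq\max\{p,4\}$, provided that they do not depend on $C$.

(b) and (d). As $\deg Z>j$, there is a minimal $Z_0\subseteq Z$ imposing dependent conditions on $|D|$, of length $e\leq j+1$. Assume either that $j<p$ and $x(D)>2j+2$, or that the hypotheses of (d) hold. Let $\Gamma$ be as in \eqref{reider} with $H=D$. Take a general $Y\in|V|$. Then $Z_0\subseteq\Gamma\cap Y$, so $e\leq D.\Gamma$ and $\Gamma^2\geq0$. Now $\Gamma$ is not big. In the first case this is because $D.\Gamma<2p$. In the second, a big $\Gamma$ would have $\Gamma^2=2$ and $D.\Gamma\leq6$, against the Hodge index theorem. Hence
\[ \Gamma^2=0,\qquad D.\Gamma=e,\qquad Z_0=\Gamma\cap Y. \]
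Suppose that $e<2p$. Then $h^0(\Gamma)=1$, so there are only countably many such $\Gamma$. For each of them, $\Gamma\cap Y$ varies in a family of dimension at most $h^0(D)-h^0(D-\Gamma)-1\leq e-1$, by Riemann--Roch. This has been excluded, so $e\geq2p$.

Thus $j<p$ implies $x(D)\leq2j+2\leq2p$. Together with $p^2\leq2x(D)$ this gives the list in (b). Here $j\neq0$, because $|D|$ is base-point free and $Z\neq0$.

In (d) we get $e=4$ and $j=3$, and $\Gamma\equiv2E$ by \eqref{hodge}. As $Z_0$ imposes three conditions on $|D|$, the space $V$ consists of all sections vanishing on $Z_0$. So $|V|$ contains $\Gamma+|D-\Gamma|$, and $|D-\Gamma|$ is base-point free by Lemma \ref{two}. Hence $Z\subseteq\Gamma\cap Y$ and $f=1$.

(c) By (b) we have $\alpha\leq3$, and $D^2=2\alpha+2$. The scheme $Z$ has length at least $2$ and lies in a fibre of $\varphi_D$. This fibre is finite, since $|V|$ has no fixed components. Off the contracted curves, $d\varphi_D$ vanishes at finitely many points. So all but finitely many of the finite fibres are curvilinear, and each of those has finitely many subschemes. The subschemes of length $e$ of the remaining finite fibres form a family of dimension at most $e-1$.

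Consequently the subschemes of length $3$ of finite fibres form a family of dimension at most $2$. If $\varphi_D$ is birational, those of length $2$ form a family of dimension at most $1$. We conclude that $\deg Z=2$ and that $\varphi_D$ is not birational. Thus $d=D.L-2\geq\mu_\alpha(L)$.
\end{proof}

\section{A two-sided filtration of Lazarsfeld--Mukai bundles}\label{filtration}

In this section all vector spaces are graded by $\mathbb Z/2$. For a sheaf $G$ and a graded space $W=W_0\oplus W_1$ we put
\[ H(G)=H^0(G)\oplus H^0(G\otimes K),\qquad \underline W=(W_0\otimes\O_S)\oplus(W_1\otimes K). \]

\begin{defn}
A {\bf system} $(W,G,G')$ is a complex of vector bundles
\[ 0\to (G')^\vee\to\underline W\to G\to0, \]
exact off a finite set, such that $W\to H(G)$ and $W^*\to H(G')$ are injective. Its {\bf class} is $c_1(G)\equiv c_1(G')$, and its {\bf dual} is $(W^*,G',G)$. It {\bf degenerates} on a curve $Y$ if a nonzero homogeneous element of $W\subseteq H(G)$ or of $W^*\subseteq H(G')$ vanishes along $Y$.
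\end{defn}

The class of a system is nef, since $\pi^*G$ is globally generated off a finite set.

\begin{lemma}\label{restrict}
Suppose that a system of class $D$ does not degenerate on $Y$.
\begin{itemize}
\item[(i)] If $Y$ is a half-fibre, then $\dim W_0$ and $\dim W_1$ are at most $D.Y$.
\item[(ii)] If $Y$ is smooth and irreducible with $Y^2>0$, then $\dim W\leq2D.Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Q$ be the image of $\underline W_{|Y}\to G_{|Y}$. A nonzero map $Q\to\O_Y$ would give a nonzero functional on $W_0$ killing the image of $(G')^\vee_{|Y}$, that is, an element of $W^*$ vanishing along $Y$. So $H^1(Q)=0$ by duality, and $\dim W_0\leq\chi(Q)\leq\chi(G_{|Y})=D.Y$. For $W_1$ twist by $K$.

(ii) The curve $\widetilde Y=\pi^{-1}(Y)$ is smooth and connected, of positive genus. Let $Q$ be the image of $W\otimes\O_{\widetilde Y}$ in $\pi^*G_{|\widetilde Y}$. The subspaces of $W$ and $W^*$ vanishing along $\widetilde Y$ are graded, hence zero. So $W\subseteq H^0(Q)$ and $\Hom(Q,\O_{\widetilde Y})=0$. Now a globally generated bundle $Q$ with no maps to $\O_{\widetilde Y}$ has $h^0(Q)\leq\deg Q$. Indeed, a section with a zero spans a line subbundle of positive degree, which satisfies the inequality, and we apply induction to the quotient. Finally $\deg Q\leq2D.Y$.
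\end{proof}

\begin{prop}\label{decomp}
Let $A$ and $\omega_C-A$ be base-point free, and put $a=\alpha+1$, $b=\beta+1$. Assume that $a+b-\phi>Y.L$ for some smooth irreducible curve $Y$ with $Y^2>0$. Then, possibly after exchanging $A$ and $\omega_C-A$, there are nef divisors $M_1,\dots,M_s,N_1,\dots,N_t$ in $\cP$, with $s\geq1$ and $t\geq0$, and a nef divisor $D_0$, zero or big, with the following properties.

The sum of all these divisors is $\leq L$. Some $M_i$ is thick, $M_1$ is big, and $A\leq(L-M_1)_{|C}$. Put $c=\phi(D_0)$, with $c=0$ if $D_0=0$, and $\theta=\min\{t,1\}$. Then
\begin{gather}
a\leq s-\theta+c+\sum w(N_i),\qquad b\leq t-\theta+c+\sum w(M_i),\label{one}\\
a+b\leq\phi+c+\sum w(M_i)+\sum w(N_i).\label{both}
\end{gather}
If $D_0=0$ and no $N_i$ is big, then also
\begin{equation}\label{half}
2a\leq\phi+s+\sum w(N_i).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: the system of $A$.} Put $a'=h^0(A+K)$ and $b'=h^1(A+K)$, so that $a-b=a'-b'$. Let $E,E'$ be the two half-fibres of a pencil computing $\phi$. Then $a'\geq h^0(A+K-E')=h^0(A-E)\geq a-\phi$.

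Let $U=H(A)$ and $A^\dagger=L_{|C}-A$, and let $G$ be the dual of the kernel of $\underline U\to A$. As in \cite{la}, $G$ is a vector bundle, $H(G^\vee)=0$, and there is an exact sequence
\begin{equation}\label{LM}
0\to\underline{U^*}\to G\to A^\dagger\to0 .
\end{equation}
The space $W=H(G)$ is an extension of $H(A^\dagger)$ by $U^*$. Hence it generates $G$, and $\dim W_0=\dim W_1=a'+b$. The kernel $(G')^\vee$ of $\underline W\to G$ is also the kernel of $\underline{H(A^\dagger)}\to A^\dagger$. So $(W,G,G')$ is a system of class $L$, with $\rk G=a+a'$. Its dual is the system of $\omega_C-A$, twisted by $K$.

{\bf Step 2: reductions.} Take any system $(W,G,G')$, and suppose that a nonzero homogeneous element of $W$ vanishes along $Y$ or along a half-fibre. It spans a saturated subsheaf $\O_S(M)\subseteq G$, with $M$ effective and $\geq$ that curve. Let $W_M=W\cap H(\O_S(M))$. Then $W/W_M$ and $(G/\O_S(M))^{\vee\vee}$ define a new system. The class drops by $M$ and the rank of $G$ by one, and $G'$ is replaced by a subsheaf of corank $\dim W_M-1$. We call this a \emph{left reduction} with \emph{piece} $M^+$. Both homogeneous parts of $W_M$ have dimension at most $w(M^+)$. A \emph{right reduction} is a left reduction of the dual system.

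Starting from the system of $A$, we first perform reductions along $Y$ for as long as the system degenerates on $Y$. All pieces obtained in this way are big. A big piece $P$ that is not thick has $w(P)\leq P.Y$ by Lemma \ref{sum}. So if none of them were thick, Lemma \ref{restrict}(ii) would give
\[ 2(a+b-\phi)\leq\dim W\leq2L.Y, \]
against the hypothesis. By symmetry we may assume that a thick piece comes from a left reduction.

Next, as long as the system degenerates on some half-fibre, we reduce along it. Let $D_0$ be the class of the final system. By Lemma \ref{restrict}(i), either this system is zero, or $D_0$ is big; in both cases the homogeneous parts of its vector space have dimension at most $c$.

Let $M_1,\dots,M_s$ and $N_1,\dots,N_t$ be the pieces of the left and right reductions, in order. Their sum with $D_0$ is $\leq L$, and $M_1$ is big. Only right reductions precede $M_1$, so $\O_S(M_1)$ is a subsheaf of the original $G$. By \eqref{LM} this gives $A\leq(L-M_1)_{|C}$.

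{\bf Step 3: counting.} The reductions define graded subspaces $W'\subseteq W''\subseteq W$. The space $W'$ is filtered by the spaces of the left reductions, $(W/W'')^*$ is filtered by those of the right reductions, and $W''/W'$ is the space of the final system. Since $a+b-\phi\leq\dim W_1$, we get \eqref{both}.

Under the hypotheses of \eqref{half}, the reduction with piece $N_i$ lowers $\rk G$ by at most $w(N_i)$. So $2a-\phi\leq\rk G\leq s+\sum w(N_i)$.

The space $W'$ generically generates a saturated subsheaf $G_1\subseteq G$ of rank $s$. Put $U'=U^*\cap W'$. Then $\dim U'\leq s$ by \eqref{LM}, and
\[ a\leq\dim U'+\dim(W/W')_0\leq\dim U'+c+\sum w(N_i). \]
This proves the first inequality of \eqref{one} unless $t\geq1$ and $\dim U'=s$, so assume both. If $s=\rk G$, then $a\leq s$ and the inequality is trivial. Let $s<\rk G$. The sheaf $G_1/\underline{U'}$ embeds in $A^\dagger$. It is nonzero, because a homogeneous element of $H(G_1)$ vanishes along a curve. Hence $c_1(G_1)\equiv L$. So $G/G_1$ is a nonzero torsion-free sheaf, generated by $W$, with $c_1\equiv0$. Its double dual is then a sum of copies of $\O_S$ and $K$, contradicting $H(G^\vee)=0$.

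The same argument applied to the dual system gives the second inequality of \eqref{one}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

By Lemma \ref{exist} it remains to prove nonexistence. Having a $g^r_d$ is a closed condition on smooth curves, and there are finitely many pairs $(r,d)$ to consider. So we may take $C$ very general.

Suppose that $C$ has a $g^r_d$ with $d\leq\gamma$ that is not listed in the theorem. If $\phi=1$, this contradicts Clifford's theorem. Otherwise, after subtracting points and removing base points, we get a base-point free line bundle $A$, whose degree we again call $d$, with
\begin{equation}\label{counter}
\alpha=r\leq\beta,\qquad d<2\alpha\phi,\qquad d<\mu_\alpha(L),\qquad (\alpha,\beta)\text{ not induced}.
\end{equation}
Moreover $(\alpha,d)\neq(g/4,g-1)$ if $\phi=2$. We derive a contradiction in three cases.

\subsection{The case $\phi=2$}
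Let $E,E'$ be the half-fibres of the pencil with $E.L=2$, and let $\psi:C\to\PP^1$ be the induced map of degree $4$. By \eqref{counter} we have $2(\alpha+\beta)\geq3\alpha+\beta\geq\gamma+1$. Equality throughout is the excluded case, so
\begin{equation}\label{tet}
2(\alpha+\beta)\geq\gamma+2 .
\end{equation}
Write $\psi_*A=\bigoplus\O(e_i)$ with $e_1\geq\dots\geq e_4$, so that $\psi_*(\omega_C-A)=\bigoplus\O(-2-e_i)$. If $e_2<0$, then $d\geq4\alpha$. If $e_3\geq0$, then $2\gamma-d\geq4\beta$, that is, $3\beta+\alpha\leq\gamma$. Both are impossible. Hence $e_2\geq0>e_3$ and $e_1+e_2=\alpha-1$. We get an exact sequence
\[ 0\to G^\vee\to\O_S(2e_1E)\oplus\O_S(2e_2E)\xrightarrow{(\sigma_1,\sigma_2)}A\to0, \]
which defines a bundle $G$ of rank two with $c_1(G).E=2$. By Riemann--Roch and \eqref{tet},
\[ \chi(G,G)=4(\alpha+\beta)-2\gamma-4\geq0. \]

We claim that every saturated line bundle $N\subset G$ has $N.E\leq0$. Put $D=L-N$. The inclusion gives sections $u_i\in H^0(D-2e_iE)$, without common components, such that $u_2\sigma_1=u_1\sigma_2$ on $C$. Then $V=u_1H^0(2e_1E)+u_2H^0(2e_2E)$ is a lift of $A$. We have $D.E>0$, since $\sigma_1,\sigma_2$ are independent over the function field of $\PP^1$. If $N.E\geq1$, then $D.E=N.E=1$ and $D$ is big with $\phi(D)=1$. Lemma \ref{clifford} and \eqref{hodge} give $\alpha+\beta\leq x(D)+x(N)\leq\gamma/2$, against \eqref{tet}. This proves the claim.

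Let $G_1\subseteq G$ be any subsheaf of rank two with $c_1(G_1).E=2$. By the claim, every nonzero map from $G_1$ to $G_1$ or to $G_1\otimes K$ has rank two, and hence is an isomorphism. So $G_1$ is simple and $\chi(G_1,G_1)\leq2$.

The dual of the sequence above gives two sections of $G_{|E}$ whose wedge has divisor $C\cap E$. A nonzero map $G_{|E}\to\O_E$ would send one of them to a nonzero constant, so it would be surjective. The kernel $G_1$ of $G\to\O_E$ would then have $\chi(G_1,G_1)=\chi(G,G)+4>2$. Hence $h^1(G_{|E})=0$ and $h^0(G_{|E})=2$. The two sections are thus a basis, and $C\cap E$ is determined by the isomorphism class of $G$. The same holds for $C\cap E'$.

If $G\not\cong G\otimes K$, then $\dim\Ext^1(G,G)=1-\chi(G,G)\leq1$. If $G\cong G\otimes K$, then $G$ is the direct image of a line bundle on $\widetilde S$. So the bundles $G$ that occur lie in countably many families of dimension at most one, and so do the pairs $(C\cap E,C\cap E')$. But $H^1(L-E-E')=0$ by Lemma \ref{two}, so this pair is a very general point of $|L_{|E}|\times|L_{|E'}|\cong\PP^1\times\PP^1$. This is a contradiction.

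\subsection{The case $\phi\geq3$ and $\alpha\leq\phi+4$}
We first check that
\begin{equation}\label{small}
d<\frac\gamma3+3\alpha-2\leq\frac\gamma2 .
\end{equation}
The second inequality holds because $3\phi+10\leq\gamma/6$. If $\phi\leq13$, then $d<2\alpha\phi\leq442<\gamma/3$. If $\phi\geq14$, apply Lemma \ref{cover} with $P=L$, $e=\phi$ and $k=\lceil\phi/5\rceil$. It gives a class $D$ with $x(D)\geq\alpha$ and
\[ D.L\leq\frac\gamma5+\frac{4\gamma}{5\phi}+5\alpha+\phi\leq\frac\gamma5+3\alpha-2+\Big(\frac{4\gamma}{5\phi}+3\phi+10\Big). \]
The term in parentheses is convex in $\phi$. For $\gamma\geq1500$ it is at most $2\gamma/15$ both at $\phi=14$ and at $\phi=\sqrt{2\gamma}$. So $D.L\leq\gamma/3+3\alpha-2$. In particular $L-D\in\cP$, and $d<\nu_\alpha(L)\leq D.L$. This proves \eqref{small}.

A base-point free pencil in $|A|$ defines a bundle $0\to\O_S^2\to G\to L_{|C}-A\to0$ with $c_1(G)=L$ and $c_2(G)=d<L^2/4$. By Bogomolov's theorem (see \cite{re}), $G$ contains a line bundle $N$ with $2N-L$ big. Then $M=N^+$ is nef, $x(M)\geq x(N)>\gamma/4$, and $A\leq(L-M)_{|C}$. The Hodge index theorem gives $M.L>\gamma$. So $A$ has a lift $D\leq L-M$ with $D.L<\gamma$, and $D$ is big by \eqref{counter}. We use the notation of Proposition \ref{secant}.

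By Lemma \ref{clifford}, $D.(L-D)\leq d-2\alpha+2<\gamma/2$. Hence $L-2D$ is big and $\lambda:=p/(p+q)<1/2$. Lemma \ref{clifford} and \eqref{hodge} give
\[ d\geq D.L-2j-2\geq\lambda\gamma+\frac{\alpha+j}\lambda-2j-2\geq\lambda\gamma+\frac\alpha\lambda-2 . \]
As $\alpha\leq\gamma/9$, the right side increases with $\lambda$ for $\lambda\geq1/3$. So \eqref{small} forces $\lambda<1/3$, that is, $q\geq2p+1$.

If $u=\lfloor j/p\rfloor\geq1$, then $uq\geq(u+1)p+1\geq j+2\geq f$, against Proposition \ref{secant}(a). So we are in one of the cases of Proposition \ref{secant}(b). Those with $p=2$ are excluded by part (c) and \eqref{counter}. In the others, $\deg Z\leq2j+2\leq8$ and $D.L\geq2\sqrt{5\gamma}>96$. Lemma \ref{average} then gives a class $D'$ with $x(D')=\alpha$ and $D'.L\leq D.L-8\leq d$. Thus $(\alpha,\beta)$ is induced, a contradiction.

\subsection{The case $\phi\geq3$ and $\alpha\geq\phi+5$}
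By \eqref{counter} we have
\begin{equation}\label{large}
\begin{gathered}
\alpha,\beta\geq\phi+5,\qquad (\alpha,\beta)\text{ is not induced},\\
(2\phi-1)\alpha+\beta>\gamma,\qquad(2\phi-1)\beta+\alpha>\gamma .
\end{gathered}
\end{equation}
From now on we use only these conditions. They are symmetric, and they persist when $\alpha$ or $\beta$ increases. So we may assume that both $A$ and $\omega_C-A$ are base-point free, and we may exchange them.

{\bf Step 1: Proposition \ref{decomp} applies.} Let $E$ compute $\phi$. Lemma \ref{cover} gives an isotropic $E'$ with $E.E'=1$ and $E'.L\leq\gamma/\phi+\phi/2$. The class $(E+E')^+$ contains a smooth irreducible curve $Y$, with $Y^2>0$ and $Y.L\leq\gamma/\phi+3\phi/2$.

Suppose that $Y$ does not satisfy the hypothesis of the proposition. Then $\alpha+\beta\leq\gamma/\phi+5\phi/2$. Say $\alpha\leq\beta$, and take $D$ from Lemma \ref{cover} with $k=\lfloor\phi/2\rfloor\geq\phi/3$. Then $x(D)\geq\alpha$ and
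\[ x(L-D)-\beta\geq\gamma\Big(1-\frac k\phi\Big)-2\alpha-\phi-\beta\geq\gamma\Big(1-\frac{2k+3}{2\phi}\Big)-\frac{19\phi}4 . \]
The coefficient of $\gamma$ is $1/6$ for $\phi=3$, is $1/8$ for $\phi=4$, and is at least $1/4$ otherwise. So the right side is positive and $(\alpha,\beta)$ is induced, against \eqref{large}.

Let then $M_i,N_i,D_0$ be as in Proposition \ref{decomp}, and let $D\leq L-M_1$ be a lift of $A$. It is big by \eqref{large}. As $\alpha\geq8$, Proposition \ref{secant} gives
\begin{equation}\label{jp}
j\geq p\geq2,\qquad f\geq2 .
\end{equation}

{\bf Step 2: a normal form.} The nef class $D^*=(L-M_1)^+$ is $\geq D$, so $\phi(D^*)\geq2$. It is also $\geq$ the sum of the divisors of Proposition \ref{decomp} other than $M_1$. Apply Lemma \ref{absorb} first to these divisors and $D^*$, and then to all of them and $L$. We obtain
\[ L=\sum M_i'+\sum N_i'+D_0',\qquad \phi(L-M_1')\geq2, \]
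where $D_0'=0$ if $D_0=0$. Inequalities \eqref{one}--\eqref{half} stay true when any of the divisors are replaced by the primed ones.

Let $k_1\geq1$ and $k_2\geq0$ be the numbers of thick classes among the $M_i'$ and among the $N_i'$. By Lemma \ref{merge}, the sum of the thick $M_i'$ is a thick class $P$ plus $k_1-1$ isotropic classes, where $x(P)$ is at least the sum of their $x(M_i')$. If $k_2\geq1$, we get a thick class $Q$ from the thick $N_i'$ in the same way. If $k_2=0$, we put $Q=0$. By Lemma \ref{sum}, each remaining $M_i'$ or $N_i'$ is a sum of $w(M_i')$, respectively $w(N_i')$, isotropic classes, and $D_0'$ is a sum of at least $c$ of them. Altogether
\[ L=P+Q+T,\qquad T=F_1+\dots+F_\ell, \]
with the $F_i$ isotropic. Put $\alpha_0=\alpha-x(Q)$ and $\beta_0=\beta-x(P)$. Since $\theta=1$ when $k_2\geq1$, inequalities \eqref{one} and \eqref{both} give
\begin{equation}\label{normal}
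\alpha_0\leq\ell,\qquad\beta_0\leq\ell,\qquad\alpha_0+\beta_0\leq\ell+\phi,
\end{equation}
and the last inequality is strict if $Q=0$.

We now distribute the $F_i$ so as to show that $(\alpha,\beta)$ is induced. Each $F_i$ added to a thick class raises $x$ by at least $2$.

{\bf Step 3: the case $Q\neq0$.} Sharing the $F_i$ between $P$ and $Q$ succeeds unless $\ell$ is odd and $\alpha_0=\beta_0=\ell$. Assume this; then $\ell\leq\phi$ by \eqref{normal}.

Suppose that $\ell\geq3$. If some $F_i$ meets $P$ or $Q$ in at least $3$, then $(\ell-1)/2$ summands suffice for that class, and we are done. So $F_i.P=F_i.Q=2$ for all $i$. As $x(Q)=\alpha-\ell\geq5$, inequality \eqref{hodge} shows that the $F_i$ are all equal. Then $\phi\leq L.F_1=4$. We are left with two possibilities: $\ell=1$, or $\ell=3$, $\phi\leq4$ and $F_1=F_2=F_3$.

We may assume that in Step 2 we chose a strict inequality in Lemma \ref{merge} whenever possible. If $k_1\geq2$, the last class to which that lemma was applied in forming $P$ has $x\geq x(P)+4\geq9$. We would then have $\beta_0<\ell$, so $k_1=1$. As the $F_i$ are all equal, no other $M_i'$ is big. Therefore $P=M_1'$, and $M_1$ itself is thick. Using \eqref{one} with $M_1$ in place of $M_1'$, we get $\beta\leq x(M_1)+\ell$.

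Let $E$ be a half-fibre computing $p=\phi(D)$. If $\ell=1$, then $x(D-E)\geq\alpha$ by \eqref{jp}, and $x(M_1+E)\geq\beta$. If $\ell=3$, then $p\leq\phi-\phi(M_1)\leq2$ and $x(D)=\alpha+j\geq10$. So $j\geq4$ by \eqref{jp} and Proposition \ref{secant}(d). Then $x(D-2E)\geq\alpha$ and $x(M_1+2E)\geq\beta$. Since $D+M_1\leq L$, the pair $(\alpha,\beta)$ is induced in both cases.

{\bf Step 4: the case $Q=0$.} Here $\ell\geq\alpha\geq\phi+5$ and $\alpha+\beta_0\leq\ell+\phi-1$.

Suppose first that $T$ is thick. Then among the $F_i$ there are two classes meeting in at least $2$, or three distinct classes, or two distinct classes occurring twice each. This gives a thick partial sum $Q_0$ of $k\leq4$ terms with $x(Q_0)\geq k$. We add $\lceil(\alpha-k)/2\rceil$ further terms to $Q_0$ and all the others to $P$. This suffices if $\beta_0\leq0$. It also suffices if $\beta_0>0$, because
\[ \Big\lceil\frac{\alpha-k}2\Big\rceil+\Big\lceil\frac{\beta_0}2\Big\rceil\leq\frac{\ell+\phi+1-k}2\leq\ell-k . \]

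We may therefore assume that $T$ is not thick, whatever choices were made in Step 2. Then there is an isotropic $E$ with $T.E\leq1$, and at most one $F_i$ differs from $E$. Since $L-M_1'$ is thick, we have $P\neq M_1'$. So at least two of the $M_i'$ are big. If one of these is not thick, it contributes a summand different from $E$. If two are thick, we can arrange the same by the choice offered in the last application of Lemma \ref{merge}.

Thus $T=(\ell-1)E+E'$ with $E.E'=1$, and $E'$ comes from the $M_i'$. Consequently $D_0=0$ and no $N_i$ is big. Now \eqref{half} gives $2\alpha\leq\ell+\phi-1$, so
\[ u:=\ell-1-\alpha\geq\alpha-\phi\geq5 . \]
We have $P.E=L.E-1\geq\phi-1$, and $\beta_0\leq u+\phi\leq u(\phi-1)$. Hence the decomposition $L=(\alpha E+E')+(P+uE)$ shows that $(\alpha,\beta)$ is induced.

In every case we have contradicted \eqref{large}. This completes the proof of Theorem \ref{main}. \qed

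\section{An explicit sequence and two examples}\label{ex}

Let $E_1,E_2$ be half-fibres with $E_1.E_2=1$, and put $B=E_1+E_2$. We recall Horikawa's model \cite[VIII.18]{bpv}. The surface $\widetilde S$ is birational to a double cover of $\PP^1\times\PP^1$, given by an equation $y^2=f_4$ with $f_4$ of bidegree $(4,4)$. The Enriques involution induces an involution $\tau$ of $\PP^1\times\PP^1$ with four fixed points. The system $|2B|$ maps $S$ with degree two onto the quartic surface $(\PP^1\times\PP^1)/\tau\subset\PP^4$.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $L=nB$, so that $\phi(L)=n$. A class $D$ with $D.B=k$ has $x(D)\leq\lfloor k^2/4\rfloor$, with equality for $D=\lceil k/2\rceil E_1+\lfloor k/2\rfloor E_2$. Since $nk-\lfloor k^2/4\rfloor$ is nondecreasing for $k\leq2n$, we get $\nu_r(L)=nt-\lfloor t^2/4\rfloor+r$. This is at most $2rn$ and at most $g-1=n^2$. The same bound on $x(D)$ gives $\mu_1(L)\geq3n-2$ and $\mu_2(L),\mu_3(L)\geq4n-2$, and $|2B|$ shows that $\mu_3(L)=4n-2$. As $\nu_r(L)=2n,\,3n,\,4n-1$ for $r=1,2,3$, the corollary follows from Theorem \ref{main}.
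\end{proof}

\noindent{\bf Example 1} (dependence on the surface). Let $H=E_1+E_2+E_3$ be nef, where $E_3$ is isotropic and $E_3.E_1=E_3.E_2=1$. Let $L=nH$ with $n\geq23$, so that $\phi(L)=2n$. A class $D\in\cP$ with $x(D)\geq2$ is a sum of at least three isotropic classes, or of two that meet in at least $2$. In both cases $D.H\geq6$. With the Hodge index theorem this gives $\nu_2(L)=6n-1$ and $\mu_2(L)\geq6n-2$.

If $S$ is unnodal, every base-point free system of degree $6$ is birational \cite[\S4.7]{cd}. Hence $d_2(C)=6n-1$.

Suppose instead that there is exactly one nodal curve $R$ with $R.B=0$, as happens when the only singularities of $f_4=0$ are two nodes exchanged by $\tau$. Take $E_3=B-R$, so that $H=2B-R$. This class is nef, because the Hodge index theorem gives $(R.R')^2\leq4+(B.R')^2$ for any other nodal curve $R'$. The map $\varphi_H$ factors through $\varphi_{2B}$, so it is not birational. Hence $d_2(C)=6n-2$.

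\medskip

\noindent{\bf Example 2} (failure in low genus). Let $S$ be unnodal and $L=3B$, so that $g=10$. The computation in the proof of Corollary \ref{cor} gives
\[ \min\{4\phi(L),\mu_2(L),\nu_2(L)\}=9, \]
and a general curve of genus $10$ also has $d_2=9$. We claim that a general $C\in|L|$ nevertheless has a $g^2_8$.

The curve $\pi^{-1}(C)$ has equation $f_3+yf_1=0$, where $f_i$ is general in a $\tau$-eigenspace of forms of bidegree $(i,i)$. The base locus of each of these eigenspaces consists of two fixed points of $\tau$. The two base loci are disjoint, since $|L|$ is base-point free. So $f_3=f_1=0$ consists of six distinct points, none of them fixed by $\tau$ or on the branch curve. They form three $\tau$-orbits, and each orbit gives a fibre of $\varphi_{2B}$ consisting of two points of $C$. Subtracting two of these fibres from the $g^4_{12}$ cut out by $|2B|$ leaves a $g^2_8$.

\begin{thebibliography}{BPV}

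\bibitem[Be]{be} A.~Beauville. \textit{L'application canonique pour les surfaces de type g\'en\'eral}. Invent. Math. \textbf{55} (1979), 121--140.

\bibitem[BPV]{bpv} W.~Barth, C.~Peters, A.~Van de Ven. \textit{Compact complex surfaces}. Springer, Berlin, 1984.

\bibitem[BS]{bs} M.~Beltrametti, A.~J.~Sommese. \textit{Zero cycles and $k$th order embeddings of smooth projective surfaces}. In: Problems in the theory of surfaces and their classification (Cortona, 1988), Sympos. Math. \textbf{32}, Academic Press, 1991, 33--48.

\bibitem[CD]{cd} F.~R.~Cossec, I.~V.~Dolgachev. \textit{Enriques surfaces I}. Progress in Mathematics \textbf{76}, Birkh\"auser, 1989.

\bibitem[CS]{cs} J.~H.~Conway, N.~J.~A.~Sloane. \textit{Sphere packings, lattices and groups}. Third edition, Springer, 1999.

\bibitem[GL]{gl} M.~Green, R.~Lazarsfeld. \textit{Special divisors on curves on a K3 surface}. Invent. Math. \textbf{89} (1987), 357--370.

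\bibitem[Ha]{ha} R.~Haburcak. \textit{Harmonically lifting linear series from curves to K3 surfaces}. arXiv:2610.40074.

\bibitem[KL1]{kl1} A.~L.~Knutsen, A.~F.~Lopez. \textit{Brill--Noether theory of curves on Enriques surfaces I: the positive cone and gonality}. Math. Z. \textbf{261} (2009), 659--690. Numbering as in arXiv:0803.4098.

\bibitem[KL2]{kl2} A.~L.~Knutsen, A.~F.~Lopez. \textit{Brill--Noether theory of curves on Enriques surfaces, II. The Clifford index}. arXiv:1308.1074.

\bibitem[La]{la} R.~Lazarsfeld. \textit{Brill--Noether--Petri without degenerations}. J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[LM]{lm} H.~Lange, G.~Martens. \textit{On the gonality sequence of an algebraic curve}. arXiv:1007.2542.

\bibitem[LN]{ln} H.~Lange, P.~E.~Newstead. \textit{Clifford indices for vector bundles on curves}. arXiv:0811.4680.

\bibitem[Re]{re} I.~Reider. \textit{Vector bundles of rank 2 and linear systems on algebraic surfaces}. Ann. of Math. \textbf{127} (1988), 309--316.

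\bibitem[RZ]{rz} N.~H.~Rasmussen, S.~Zhou. \textit{Pencils of small degree on curves on unnodal Enriques surfaces}. arXiv:1307.5526.

\bibitem[Sh]{sh} I.~Shatova. \textit{Brill--Noether generality of curves and K3 surfaces}. arXiv:2601.14709.

\end{thebibliography}
\end{document}
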